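\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,titlesec,amsthm,hyperref}

\titleformat{\section}{\large\bfseries}{\thesection.}{1em}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Pigeonhole Proof of the Fox--Radoi\v{c}i\'c Conjecture on Degree of Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An equation is called {\it $r$-regular} when no coloring of the positive integers with $r$ colors avoids a monochromatic solution. Fox and Radoi\v{c}i\'c conjectured, and Golowich proved in 2014, that $x_1 + 2x_2 + \cdots + 2^{n-2}x_{n-1} - 2^{n-1}x_n = 0$ is $(n-1)$-regular for all $n \geq 2$. Golowich's proof depends on van der Waerden's theorem and on compactness. We give a one-page proof whose only tools are induction and the finite pigeonhole principle. The same argument also yields Golowich's extensions of the result.
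\end{abstract}

\section{Introduction}
\label{sec:intro}
Van der Waerden's theorem of 1927 \cite{vdw} says that whenever the positive integers are finitely colored, one color contains arbitrarily long arithmetic progressions. Six years later, Rado \cite{rado} built on it to decide which equations
\begin{equation}
\label{eq:general}
a_1x_1 + \cdots + a_nx_n = 0 \quad : \quad a_i \in \mathbb{Z} \setminus \{0\}
\end{equation}
are {\it regular}, that is, have a monochromatic solution in every finite coloring of the positive integers. They are exactly those in which some nonempty collection of the coefficients has sum zero.

For the other equations, one asks how many colors are needed to avoid a solution. We call (\ref{eq:general}) {\it $r$-regular} if it has a monochromatic solution in every $r$-coloring of the positive integers, meaning every coloring with at most $r$ colors. The greatest such $r$ is its {\it degree of regularity}. Rado conjectured that every positive integer is the degree of regularity of some equation. In 2005, Fox and Radoi\v{c}i\'c \cite{fr} proposed the equations (\ref{eq:main}) below as examples, and Alexeev, Fox, and Graham \cite{afg} confirmed this for $n \leq 7$. Alexeev and Tsimerman \cite{at} then settled Rado's conjecture with a different family. The conjecture of Fox and Radoi\v{c}i\'c was proved in 2014 by Golowich \cite{golowich}, and our purpose is to give a simpler proof of his theorem.

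\begin{theorem}[Golowich]
\label{thm:main}
For every integer $n \geq 2$, every $(n-1)$-coloring of the positive integers has a monochromatic solution to
\begin{equation}
\label{eq:main}
x_1 + 2x_2 + \cdots + 2^{n-2}x_{n-1} - 2^{n-1}x_n = 0.
\end{equation}
\end{theorem}

The number of colors is best possible \cite{fr}. Indeed, color each integer by its $2$-adic valuation modulo $n$. If $x_1, \ldots, x_n$ share a color, then the terms of (\ref{eq:main}) have distinct valuations, so their sum is not zero. The degree of regularity of (\ref{eq:main}) is therefore exactly $n-1$.

Golowich finds a monochromatic pair $b, 2^jb$ and surrounds both numbers with long progressions of the same color. To do so, he uses compactness to obtain a constant $R$, forms an auxiliary coloring with $(n-1)^R$ colors, and applies van der Waerden's theorem to it. An induction on the number of colors then controls the color of a multiple of the common difference. Adhikari and Goswami \cite{ag} later generalized his key lemma, using ultrafilters and the polynomial van der Waerden theorem. We know of no earlier proof of Theorem \ref{thm:main} that avoids van der Waerden's theorem.

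Our observation is that no monochromatic progression is needed. If we keep a whole dense set $B$ of numbers $b$ for which $b$ and $2^jb$ have a given color, then it is enough to have a progression in the {\it difference set} $B - B$. Such a progression is found by one application of the pigeonhole principle. This removes van der Waerden's theorem, the auxiliary coloring, and compactness from the proof.

The individual ingredients are known. The pairs $b, 2^jb$ appear in \cite{at}, and the shape of the final solution comes from \cite{golowich}. The induction on colors is the classical one from the proof of Rado's theorem \cite{grs}, also used in \cite{golowich}. Lemma \ref{lem:diff} is a standard fact, and its proof is a version of the counting argument of Croot, Ruzsa, and Schoen \cite{crs}; see also \cite{hltw}. The closest work in spirit is that of Di Nasso and Luperi Baglini \cite{dl}, who use difference sets to remove van der Waerden's theorem from the proof of Rado's criterion for (\ref{eq:general}), by a method they trace to Bergelson \cite{bergelson}. They treat regular equations, and their proof uses Banach density and the infinite Ramsey theorem, neither of which is needed here.

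Section \ref{sec:lemma} contains our only lemma, and Section \ref{sec:main} deduces Theorem \ref{thm:main} from it. These two sections use no outside result. Section \ref{sec:ext} recovers the other theorems of \cite{golowich}.

\section{Lemma}
\label{sec:lemma}
We write $[N] = \{1, \ldots, N\}$ and $B - B = \{b' - b : b, b' \in B\}$.

\begin{lemma}
\label{lem:diff}
Let $k, L, N$ be positive integers with $N > (k(L+1))^L$. If $B \subseteq [N]$ and $|B| \geq N/k$, then $B - B$ contains $0, d, 2d, \ldots, Ld$ for some positive integer $d$.
\end{lemma}

\begin{proof}
Map $[N] \times B^L$ into $[(L+1)N]^L$ by
\[
(v, b_1, \ldots, b_L) \longmapsto (b_1 + v,\ b_2 + 2v,\ \ldots,\ b_L + Lv).
\]
The domain has at least $N(N/k)^L > ((L+1)N)^L$ elements, so two distinct tuples $(v, b_1, \ldots, b_L)$ and $(v', b'_1, \ldots, b'_L)$ have the same image. Thus $b'_\ell - b_\ell = \ell(v - v')$ for every $\ell \in [L]$. As the tuples are distinct, $v \neq v'$, and we take $d = |v - v'|$.
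\end{proof}

\section{Proof of Main Theorem}
\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $n$ and put $q = 2^{n-1}$. We show by induction on $r = 1, \ldots, n-1$ that there is an $N_r$ such that every $r$-coloring of $[N_r]$ has a monochromatic solution to (\ref{eq:main}). Since $(2, 1, \ldots, 1)$ is a solution, we may take $N_1 = 2$.

Let $2 \leq r \leq n-1$ and $T = N_{r-1}$. Take $N_r = N$ to be a multiple of $q$ that is large enough for Lemma \ref{lem:diff} with $k = qn^3$ and $L = qT$, and consider any $r$-coloring of $[N]$.

For each $x \in [N/q]$, two of the $n$ numbers $x, 2x, 4x, \ldots, 2^{n-1}x$ share a color, say $2^ix$ and $2^{i+j}x$, where $1 \leq j \leq n-1$. There are at most $n^3$ choices of $i$, $j$, and the color, so one choice occurs for at least $N/k$ values of $x$. Call its color red, and let $B \subseteq [N]$ consist of the corresponding numbers $2^ix$. Then $|B| \geq N/k$, and
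\[
b \text{ and } 2^jb \text{ are red for every } b \in B.
\]
By Lemma \ref{lem:diff}, there is a positive integer $d$ with
\begin{equation}
\label{eq:prog}
0, d, 2d, \ldots, qTd \in B - B.
\end{equation}
In particular, the numbers $qd, 2qd, \ldots, Tqd$ lie in $[N]$.

If none of these $T$ numbers is red, then giving each $t \in [T]$ the color of $tqd$ defines an $(r-1)$-coloring of $[T]$. By induction it has a monochromatic solution. Multiplying this solution by $qd$ gives one for the original coloring.

Otherwise, $tqd$ is red for some $t \in [T]$. Let $s$ be the sum of the coefficients in (\ref{eq:main}) of all variables other than $x_{n-j}$ and $x_n$. Since $0 \leq s < q$, (\ref{eq:prog}) gives $b, b' \in B$ with $b' - b = std$. Set
\[
x_{n-j} = 2^jb, \qquad x_n = b', \qquad \text{every other variable} = tqd.
\]
All these values are red. The coefficient of $x_{n-j}$ is $q/2^j$ and that of $x_n$ is $-q$, so the left side of (\ref{eq:main}) equals $qb - qb' + stqd = 0$. This completes the induction, and the case $r = n-1$ gives the theorem.
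\end{proof}

\section{Extensions}
\label{sec:ext}
Golowich draws two further consequences from his lemmas \cite[Section 4]{golowich}. Both are cases of the next theorem, which is proved by the argument above.

\begin{theorem}
\label{thm:ext}
Let $E_1, \ldots, E_h$ be equations of the form (\ref{eq:general}), possibly with different numbers of variables, and suppose that every $r$-coloring of the positive integers has a monochromatic solution to one of them. Obtain $E'_1, \ldots, E'_h$ by adding to each equation finitely many terms in new variables, with rational coefficients. Then every $r$-coloring of the positive integers has a monochromatic solution to one of $E'_1, \ldots, E'_h$.
\end{theorem}

\begin{proof}
We first put the hypothesis in finite form. The compactness principle \cite[Section 1.5]{grs} states that if a family of finite sets has a monochromatic member in every $r$-coloring of the positive integers, then for some $R$ it has one in every $r$-coloring of $[R]$. Fix such an $R$ for the solutions of $E_1, \ldots, E_h$. Let $K$ be the number of pairs consisting of one of these equations and a solution to it in $[R]$. After scaling the equations, we may assume that all coefficients, old and new, are integers, and that the first coefficient of each equation is positive. Let $C$ be an integer that bounds the sum of the absolute values of the coefficients in each extended equation.

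We show by induction on $p = 0, \ldots, r$ that, for some $N_p$, every $p$-coloring of $[N_p]$ has a monochromatic solution to an extended equation. This holds vacuously with $N_0 = 1$. For $p \geq 1$, let $T = N_{p-1}$, take $N$ large enough for Lemma \ref{lem:diff} with $k = rK$ and $L = CT$, and set $N_p = RN$.

Consider a $p$-coloring of $[RN]$. For each $x \in [N]$, the set $\{x, 2x, \ldots, Rx\}$ contains a monochromatic solution to an original equation. So there are an original equation $a_1x_1 + \cdots + a_mx_m = 0$, a solution $(y_1, \ldots, y_m) \in [R]^m$, a color red, and a set $B \subseteq [N]$ with $|B| \geq N/k$, such that $y_1b, \ldots, y_mb$ are red for every $b \in B$. By Lemma \ref{lem:diff}, $B - B$ contains $0, \pm d, \ldots, \pm CTd$ for some positive integer $d$.

Since $CTd < N$, the numbers $ta_1y_1d$ with $t \in [T]$ lie in $[RN]$. If none is red, the induction hypothesis applies as before. Otherwise, fix $t$ with $ta_1y_1d$ red. Let $s$ be the sum of the new coefficients added to our equation, and choose $b, b' \in B$ with $b' - b = std$. Set $x_1 = y_1b$, set $x_i = y_ib'$ for $2 \leq i \leq m$, and give every new variable the value $ta_1y_1d$. These values are red, and the left side of the extended equation equals $a_1y_1(b - b' + std) = 0$.
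\end{proof}

The case $h = 1$ is Golowich's first extension: an $r$-regular equation stays $r$-regular when terms in new variables are added. His second is the following.

\begin{corollary}[Golowich]
Let $n \geq 2$. In every $(n-1)$-coloring of the positive integers, equation (\ref{eq:general}) has a monochromatic solution after at most one of its coefficients is negated.
\end{corollary}

\begin{proof}
For each $i < j$, take the equation $\pm a_ix_i + a_jx_j = 0$, with the sign chosen to make one coefficient positive and the other negative. It is solved by $x_i = |a_j|$, $x_j = |a_i|$. In any $(n-1)$-coloring, $|a_i|$ and $|a_j|$ share a color for some $i < j$. Now add the remaining terms of (\ref{eq:general}) to each of these equations and apply Theorem \ref{thm:ext}.
\end{proof}

\section{Conclusion}
All three theorems of \cite{golowich} thus follow from a progression in a difference set, without any monochromatic progression. The proof of Theorem \ref{thm:main} is also explicit: with $q = 2^{n-1}$, one may take
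\[
N_1 = 2, \qquad N_r = q + \bigl(qn^3(qN_{r-1} + 1)\bigr)^{qN_{r-1}}.
\]
This bound is of tower type, and we have made no effort to improve it. It would be interesting to know the true growth of the least $N$ for which every $(n-1)$-coloring of $[N]$ has a monochromatic solution to (\ref{eq:main}).

\end{document}
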